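# A short proof that decidable presentability is $\Sigma^1_1$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison-Trainor proved that the index set of the computable structures with a decidable copy is $\Sigma^1_1$-complete. We give a short proof. The structures are defined explicitly, and the diagonalization is a single application of the recursion theorem. The proof also gives a stronger separation, between having a decidable copy and having no 1-decidable copy. This answers the closing question of Harrison-Trainor's paper.

## 1. Introduction

A structure with domain $\omega$ is *computable* if its atomic diagram is computable, and *decidable* if its elementary diagram is computable. It is *$k$-decidable* if the truth of first-order $\Sigma_k$ formulas with parameters is computable.

**Previous results.** Harrison-Trainor [3, Theorem 1.1] proved that
$$I_{\text{d-pres}}=\{i:\text{the $i$th computable structure has a decidable copy}\}$$
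is $\Sigma^1_1$-complete. His proof uses decidable copies of the Harrison order and a stage-by-stage labelling construction in the style of [2]. It combines these with Marker extensions and a system of true stages for guessing $\Sigma^0_2$ labels. I know of no simpler proof in the literature. Analogous theorems for automatic and polynomial-time presentations were proved in [1].

The construction in [3] separates having a decidable copy from having no 2-decidable copy. A second construction treats 1-decidable copies. The paper ends by asking whether "2" can be replaced by "1" in the separation.

**What is new.** We prove the following.

> **Theorem.** For every $\Sigma^1_1$ set $S\subseteq\omega$ there is a uniformly computable sequence of structures $(M_n)$ such that
>
> - if $n\in S$, then $M_n$ has a decidable copy;
> - if $n\notin S$, then $M_n$ has no 1-decidable copy.
>
> The language consists of one unary function and one unary predicate. Alternatively, the $M_n$ can be taken to be graphs.

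Having a decidable copy is a $\Sigma^1_1$ property. It says that there is an index for the elementary diagram of a structure (an arithmetical condition) together with an isomorphism onto that structure. The same applies to $k$-decidable copies. So the Theorem shows that $I_{\text{d-pres}}$ is $\Sigma^1_1$-complete, as is the index set for $k$-decidable copies for every $k\ge1$. The reduction can be made one-one by padding, so the question above has a positive answer. (The transfer to groups and fields in [3] is a separate appeal to known codings, which we do not revisit.)

The proof has no stage construction, no guessing, and no Harrison order. Sections 2 and 3 code a sequence of trees into a structure. The structure has a computable copy if the sequence is $\Sigma^0_3$, and a decidable copy if it is $\Sigma^0_2$. Section 4 defines the trees and diagonalizes.

**Borrowed ideas.** From [3] we take the use of one component for each requirement, and the hiding of $\Sigma^0_2$ facts in non-principal types. The leaves below serve as existential witnesses, as in Marker's extensions [4]. The trees $B_e$ in Section 4 are a static substitute for the labelling technique of [2, 3, 7]. Trees of descending sequences are a standard tool, and Lemma 3 is presumably folklore.

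**Standard facts.** Let $V_e$ be the $e$th set that is c.e. in $\emptyset'$. By Post's theorem, the relation $x\in V_e$ is $\Sigma^0_2$. We use three more textbook facts.

- **(F1) Kleene's normal form** [6, Chapter 16]. If $S$ is $\Sigma^1_1$, there are uniformly computable linear orders $L_n$ such that $n\in S$ if and only if $L_n$ has an infinite descending sequence.
- **(F2) The recursion theorem**, relative to $\emptyset'$ [6, Chapter 11]. If the sets $X_e$ are uniformly c.e. in $\emptyset'$, then $X_e=V_e$ for some $e$.
- **(F3) The embedding test** (see [5, §3.1]). A theory $\Gamma$ in a countable language with a constant eliminates quantifiers if the following holds. Whenever $M,N\models\Gamma$, $N$ is $\aleph_1$-saturated, $X\subseteq M$ is a finitely generated substructure and $a\in M$, every embedding $X\to N$ extends to an embedding of the substructure generated by $X\cup\{a\}$.

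## 2. Rich trees

We view a countable rooted tree as a structure in the language $\{p,P\}$. The function $p$ sends each element to its parent and fixes the root. The predicate $P$ holds of the *leaves*, the elements without children. All other elements are called *nodes*.

The *weight* of a node is the number of leaves among its children, a value in $\omega\cup\{\infty\}$. For $k\geq 1$, let $Q_k(x)$ be the existential formula saying that there are at least $k$ elements $y$ with $P(y)$ and $p(y)=x$.

A tree is *rich* if its root is a node and every node has infinitely many child nodes of each finite weight.

**Lemma 1.** *A computable rich tree in which the relations $Q_k$ are uniformly computable is decidable.*

*Proof.* Add to the language a constant $r$ for the root, and the $Q_k$ as predicates. Let $\Gamma$ be the computable set of axioms stating:

- $p(r)=r$, and $p^i(x)=x\to x=r$ for each $i\ge1$;
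- $\neg P(p(x))$;
- the definitions of the $Q_k$;
- for all $j,k\in\omega$, every element outside $P$ has at least $j$ children outside $P$ of weight exactly $k$.

Every rich tree satisfies $\Gamma$. It suffices to show that $\Gamma$ eliminates quantifiers. We can then decide a formula by searching for a $\Gamma$-provably equivalent quantifier-free formula and evaluating it.

Take $M,N,X,a$ and an embedding $f\colon X\to N$ as in (F3), with $a\notin X$. Say that the *kind* of an element is either "leaf" or "node of weight $w$", where $w\in\omega\cup\{\infty\}$. An embedding is just an injection preserving $r$, $p$ and kinds. We make two observations.

- Each element has only finitely many children in $X$, at most one for each generator, because $r$ is the only periodic point of $p$. The same holds for $f(X)$.
- Each node of $N$ has infinitely many child nodes of every weight. The axioms give this for finite weights, and saturation then gives it for $\infty$.

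*Case 1: some $p^i(a)$ lies in $X$.* By adding one element at a time, we may assume that $p(a)\in X$. We need a child of $f(p(a))$ that lies outside $f(X)$ and has the same kind as $a$. If $a$ is a node, the two observations provide one. If $a$ is a leaf, one exists because $p(a)$ and $f(p(a))$ have equal weight, and $f$ matches their finitely many leaves in $X$ and $f(X)$.

*Case 2: no $p^i(a)$ lies in $X$.* For each $j\ge1$ there is $b\in N$ such that, for all $i\le j$, the element $p^i(b)$ lies outside $f(X)$ and has the same kind as $p^i(a)$. To find it, choose $p^j(b)$ among the children of $r$ outside $f(X)$, and then successively choose children of the required kinds. These stay outside $f(X)$, which is closed under $p$. If $a$ is a leaf, the last choice is possible because $p(a)$ has positive weight.

By saturation, a single $b$ works for all $i$. The sequences $(p^i(a))_i$ and $(p^i(b))_i$ avoid $r$, so neither has repetitions. Hence $p^i(a)\mapsto p^i(b)$ extends $f$ to an embedding. ∎

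## 3. Coding a sequence of trees

We write concatenation of strings as juxtaposition. A *string tree* is a nonempty set of finite strings of even numbers that is closed under initial segments. Evenness ensures that each member has infinitely many one-step extensions outside the tree.

Let $\mathbf T=(T_e)_{e\in\omega}$ be a sequence of string trees. Assign to each nonempty string $e\sigma\in\omega^{<\omega}$ a set of permitted weights:
$$
K(e\sigma)=\begin{cases}
\{e\}&\text{if $\sigma$ is empty},\\
\omega\cup\{\infty\}&\text{if $\sigma$ is nonempty and }\sigma\in T_e,\\
\omega&\text{if }\sigma\notin T_e.
\end{cases}
$$

Define a tree $M(\mathbf T)$ level by level. Each node will lie *over* a string, although the strings are not part of the structure.

- The root lies over the empty string and has weight $0$.
- For each $a\in\omega$ and $w\in K(\rho a)$, each node over $\rho$ has countably infinitely many child nodes of weight $w$ over $\rho a$.
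- Each node has as many leaves as its weight prescribes.

The tree $M(\mathbf T)$ is rich, and by definition it has the following property.

> $(*)$ The children of the root with weight $e$ are exactly the nodes over the one-term string $e$. A node over $e\sigma$ has a child of infinite weight over $e\sigma a$ if and only if $\sigma a\in T_e$.

**Lemma 2.**

(a) *If $T_e\cong T'_e$ for all $e$, then $M(\mathbf T)\cong M(\mathbf T')$.*

(b) *If $\{(e,\sigma):\sigma\in T_e\}$ is $\Sigma^0_3$, then $M(\mathbf T)$ has a computable copy, uniformly in a $\Sigma^0_3$ index.*

(c) *If this set is $\Sigma^0_2$, then $M(\mathbf T)$ has a decidable copy.*

*Proof.* (a) An isomorphism $T_e\to T'_e$ extends to an automorphism $\pi_e$ of $\omega^{<\omega}$. Indeed, each $\sigma\in T_e$ and its image have infinitely many one-step extensions outside their respective trees. We match these arbitrarily, together with the full trees above them. The map $e\sigma\mapsto e\,\pi_e(\sigma)$ carries the permitted weights for $\mathbf T$ to those for $\mathbf T'$. It therefore lifts, level by level, to an isomorphism $M(\mathbf T)\to M(\mathbf T')$.

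(b) and (c). Write
$$\sigma\in T_e\iff\exists y\,\forall j\ R(e,\sigma,y,j),$$
where $R$ is c.e. in case (b) and computable in case (c). If $\sigma$ is empty, put $v(e\sigma,t)=e$ for all $t$. Otherwise, using a computable pairing bijection and the convention $\min\emptyset=\infty$, put
$$
v(e\sigma,\,2\langle y,i\rangle)=y,\qquad
v(e\sigma,\,2\langle y,i\rangle+1)=\min\{j:\neg R(e,\sigma,y,j)\}.
$$
For each nonempty $\rho$, the function $t\mapsto v(\rho,t)$ has range $K(\rho)$ and takes each of its values infinitely often. The relation $k<v(\rho,t)$ is c.e. in case (b) and computable in case (c), since its only nontrivial instances say $\forall j\le k\ R(e,\sigma,y,j)$.

Take as nodes all pairs of strings of equal length, with $p$ deleting the last entry of both. Attach to the node $(\rho,\tau t)$ the leaves $(\rho,\tau t,k)$ for $k<v(\rho,t)$. This is a copy of $M(\mathbf T)$ with an infinite c.e. domain, on which $p$ and $P$ are computable. Enumerating the domain without repetitions gives a computable copy with domain $\omega$, uniformly. In case (c) the $Q_k$ are uniformly computable in this copy, so it is decidable by Lemma 1. ∎

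## 4. Proof of the Theorem

For a countable linear order $L$, let $\mathrm{DS}(L)$ be the tree of finite strictly descending sequences in $L$. Let $L^+$ be $L$ with new elements $z_0>z_1>z_2>\cdots$ placed above all of $L$.

**Lemma 3.** *If $L$ has an infinite descending sequence, then $\mathrm{DS}(L)\cong\mathrm{DS}(L^+)$.*

*Proof.* Let $I$ be the set of elements of $L$ that do not begin an infinite descending sequence. It is an initial segment of both orders. In each order, its complement is nonempty and has no least element.

So in each of the two trees, the strings with no entry in $I$ form a subtree isomorphic to $\omega^{<\omega}$. Let $g$ be an isomorphism between these subtrees. The members of either full tree are exactly the strings $\sigma\tau$ with $\sigma$ in its subtree and $\tau\in\mathrm{DS}(I)$, and this decomposition is unique. Then $\sigma\tau\mapsto g(\sigma)\tau$ is the required isomorphism. ∎

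### The structure $M_n$

Fix $n$, and let $L=L_n$ be given by (F1). Rename the elements of $L$ as multiples of $4$, and let $z_i=4i+2$, so that all the trees below are string trees. Put
$$Z=\{z_0z_1\cdots z_{k-1}:k\in\omega\},\qquad m_e=|V_e|\in\omega\cup\{\infty\}.$$
Thus $Z$ is a computable infinite path through $\mathrm{DS}(L^+)$. Define
$$
B_e=Z\cup\{\sigma\in\mathrm{DS}(L^+):|\sigma|<m_e\},\qquad
A_e=\begin{cases}B_e&\text{if }m_e<\infty,\\ \mathrm{DS}(L)&\text{if }m_e=\infty.\end{cases}
$$
The purpose of this definition is that a walk from the root of $A_e$ cannot get stuck after exactly $m_e$ steps. The recursion theorem will supply a maximal walk of exactly that length.

The relation $|\sigma|<m_e$ is $\Sigma^0_2$, so the relation $\sigma\in B_e$ is $\Sigma^0_2$. The relation $m_e<\infty$ is $\Sigma^0_3$. When $m_e=\infty$ we have $B_e=\mathrm{DS}(L^+)\supseteq\mathrm{DS}(L)$. Hence
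$$\sigma\in A_e\iff\sigma\in B_e\ \wedge\ \bigl(\sigma\in\mathrm{DS}(L)\ \vee\ m_e<\infty\bigr),$$
which is $\Sigma^0_3$, uniformly in $n$.

Write $\mathbf A=(A_e)$ and $\mathbf B=(B_e)$. Let $M_n$ be the computable copy of $M(\mathbf A)$ given by Lemma 2(b).

### If $n\in S$, then $M_n$ has a decidable copy

If $m_e<\infty$, then $A_e=B_e$. If $m_e=\infty$, then $A_e=\mathrm{DS}(L)\cong\mathrm{DS}(L^+)=B_e$ by Lemma 3. So $M_n\cong M(\mathbf B)$ by Lemma 2(a), and $M(\mathbf B)$ has a decidable copy by Lemma 2(c).

### If $M_n$ has a 1-decidable copy, then $n\in S$

Let $D$ be a 1-decidable copy with domain $\omega$. The $Q_k$ are uniformly computable in $D$. So $\emptyset'$ can tell whether a node has infinite weight, and can compute its weight otherwise.

For each $e$, define a walk in $D$. Let $d_0$ be the least child of the root with weight $e$. Given $d_k$, let $d_{k+1}$ be the least child of $d_k$ with infinite weight. If there is none, the search for it never halts and the walk ends at $d_k$.

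The sets $X_e=\{d_1,d_2,\dots\}$ are uniformly c.e. in $\emptyset'$. By (F2), fix $e$ with $X_e=V_e$. The $d_k$ are distinct, so **the walk for this $e$ takes exactly $m_e$ steps.**

Identify $D$ with $M(\mathbf A)$ by any isomorphism. By $(*)$, each $d_k$ lies over a string $e\sigma_k$, where $\sigma_k\in A_e$, $|\sigma_k|=k$, and $\sigma_0\subset\sigma_1\subset\cdots$.

Suppose that $m=m_e$ is finite. Then $\sigma_m$ belongs to $A_e=B_e$ and has length $m$, so $\sigma_m\in Z$. Hence $\sigma_mz_m\in Z\subseteq A_e$. By $(*)$, the node $d_m$ has a child of infinite weight. The walk therefore takes more than $m$ steps, a contradiction.

So $m_e=\infty$. The walk is then infinite and $A_e=\mathrm{DS}(L)$, so $\bigcup_k\sigma_k$ is an infinite descending sequence in $L$. Thus $n\in S$.

This proves the Theorem for the language $\{p,P\}$. ∎

### Graphs

Given a rich tree $M$, form a graph $G(M)$ as follows. Join each non-root node to its parent. Replace each leaf by two adjacent vertices, both joined to the parent of that leaf.

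The vertex set consists of $M$ and a second copy of $P$, and adjacency is quantifier-free definable in $M$. So formulas about $G(M)$ translate effectively into formulas about $M$. Hence the graphs $G(M_n)$ are uniformly computable, and $G(M_n)$ has a decidable copy when $n\in S$.

Conversely, take a 1-decidable copy of $G(M_n)$ and fix the vertex corresponding to the root. We recover the tree as follows.

- The nodes are the vertices of degree at least $3$, which is an existential condition.
- The parent of a non-root node is found by searching for the unique simple path of nodes from it to the root.
- The leaves correspond to the triangles. Each triangle contains exactly one node, which is the parent of the leaf.
- A node satisfies $Q_k$ if and only if it lies on at least $k$ triangles, which is again an existential condition.

This gives a computable copy of $M_n$ in which the $Q_k$ are uniformly computable. It is decidable by Lemma 1, so $n\in S$. ∎
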